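\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assertion}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mt}{\widetilde M}
\newcommand{\Int}{{\rm Int}(\widetilde M^+)}
\newcommand{\Cut}{{\it Cut}}

\title[Triangle comparison for radial curvature]
{Triangle comparison for radial curvature:\\
a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Innami, Shiohama and Uneme stated an Alexandrov-Toponogov comparison theorem
for a pointed manifold $(M,o)$ referred to an arbitrary surface of revolution.
Their hypothesis concerns the local maxima of the distance to $o$ on the
ellipsoids with foci $o$ and $p$. We show by a three-dimensional example that
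the theorem is false as stated. It becomes true when the same hypothesis is
also imposed on the common cut points of $o$ and $p$, and we give a short proof
of this corrected theorem.
\end{abstract}

\maketitle

\section{Introduction}

In radial curvature geometry, the Alexandrov-Toponogov comparison theorem
(ATCT) compares the triangles $\triangle opq$ of a complete pointed Riemannian
manifold $(M,o)$ with triangles of a surface of revolution $(\Mt,\tilde o)$
with metric
\[
ds^2=dr^2+f(r)^2d\theta^2 .
\]
The manifold is {\it referred} to the surface if every plane tangent at a point
$x$ to a minimizing geodesic from $o$ has sectional curvature at least
$K(d(o,x))$, where $K=-f''/f$. Fix $p\in M$, and put $\tilde p=(d(o,p),0)$ and
$\Mt^+=[0\le\theta\le\pi]$. The {\it reference point} of $q\in M$, if it
exists, is the point $\tilde q\in\Mt^+$ with $d(\tilde o,\tilde q)=d(o,q)$ and
$d(\tilde p,\tilde q)=d(p,q)$.

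Itokawa, Machigashira and Shiohama \cite{IMS} proved ATCT for von Mangoldt
surfaces, and Kondo and Tanaka \cite{KT} proved it in sectors without a pair of
cut points. Innami, Shiohama and Uneme \cite{ISU} allowed the cut locus
$\Cut(\tilde p)$ to enter the interior of $\Mt^+$. Let $E(p)$ be the set of
local maximum points of $d(o,\cdot)$ restricted to the ellipsoids
$d(o,\cdot)+d(p,\cdot)={\rm const}>d(o,p)$. Their main theorem
\cite[Theorems 1, 2, 5 and 7]{ISU}\footnote{Statements and numbers are those of
the arXiv version of \cite{ISU}.} asserts the Alexandrov convexity and the
comparison of all three angles for every $\triangle opq$, provided that
\begin{equation}\label{isu}
\text{no point of $E(p)$ has its reference point in }\Cut(\tilde p)\cap\Int .
\end{equation}

Our aim was a simpler proof of this statement. However, it has no proof at full
strength, because it is false.

\begin{thm}[A counterexample]\label{counter}
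There are a complete pointed Riemannian $3$-manifold $(M,o)$, a surface of
revolution to which it is referred, and a point $p\in M$ with the following
properties.
\begin{enumerate}
\item No point of $E(p)$ has its reference point in $\Cut(\tilde p)$.
\item Some $\triangle opq$ has no comparison triangle with
$\angle poq\ge\angle\tilde p\tilde o\tilde q$.
\item Some $\triangle opq'$ has no comparison triangle satisfying the
Alexandrov convexity.
\end{enumerate}
\end{thm}

We prove the whole conclusion after replacing $E(p)$ by
\[
E^*(p)=\Cut(o)\cap\bigl(E(p)\cup\Cut(p)\bigr).
\]
Thus the only points to be added in \eqref{isu} are the common cut points of
$o$ and $p$, and by Theorem \ref{counter} they cannot be left out. We do not
decide whether \eqref{isu} alone suffices when $\dim M=2$.

\begin{thm}[The corrected comparison theorem]\label{main}
Let $(M,o)$ be referred to $(\Mt,\tilde o)$, and suppose that no point of
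$E^*(p)$ has its reference point in $\Cut(\tilde p)\cap\Int$. Then every
$\triangle opq$ has a comparison triangle which satisfies the Alexandrov
convexity and whose angles do not exceed those of $\triangle opq$.
\end{thm}

On a von Mangoldt surface $\Cut(\tilde p)$ misses $\Int$ (see \cite{T}). Hence
the two principal special cases mentioned in \cite{ISU} remain valid.

\begin{cor}
If $o$ is a pole of $M$, or if $\Mt$ is a von Mangoldt surface, then the
conclusion of Theorem \ref{main} holds for every $p\ne o$.
\end{cor}

The closest later work is that of Hebda and Ikeda \cite{HI1,HI2}. In \cite{HI2}
they characterize ATCT by a Hessian comparison together with the absence of
``bad encounters'' of geodesics of $M$ with $\Cut(\tilde p)$, a condition which
they note is not equivalent to that of \cite{ISU}. Their proof uses the tree
structure of $\Cut(\tilde p)$ and the one-sided derivatives of its arcs. Their
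\S 8 returns to some results of \cite{ISU}; we have not been able to compare
that section with Theorem \ref{counter}.

Our proof runs as follows. Call a point steep if $d(o,\cdot)$ grows faster
there, along the geodesic from $p$, than it does at the reference point. It
suffices to show that there are no steep points. A linear differential
inequality carries steepness backward until the reference point reaches
$\Cut(\tilde p)$. So the earliest limit $x_0$ of steep points has its reference
point in $\Cut(\tilde p)$. If $x_0\notin\Cut(o)$, we move two nearby points of
one radial geodesic backward simultaneously, and Rauch's theorem produces a
still earlier failure. If $x_0\notin E(p)\cup\Cut(p)$, we arrive at an equality
case which forces $x_0\in\Cut(p)$. No local version of ATCT, structure theory
of cut loci or perturbation of $\Mt$ is needed, and no result of \cite{ISU} or
\cite{HI1,HI2} is assumed.

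Several ideas are borrowed. The extreme segments $L$ and $U$, the monotonicity
of the comparison angle at $o$, and the approximation along an ellipsoid in
\S 7 are taken from \cite{ISU}. The comparison of slopes is from
\cite[\S 2]{HI2}. The maximum principle and the parallel field in Lemma
\ref{rigid} have counterparts in \cite[\S 3]{HI2}, the latter for geodesics
avoiding $\Cut(o)$. The modified distance function is used as in Karcher's
proof of the classical theorem \cite{Ka}. The two-point argument of Lemma
\ref{twopoint} combines Alexandrov's development of a curve with a doubling of
variables in the spirit of \cite{CL}. That argument and the counterexample
appear to be new.

In \S 2 we state Theorem \ref{main} precisely, and in \S 3 we collect standard
facts. In \S 4 we reduce the theorem to the Alexandrov convexity. Steep points
are studied in \S 5 and \S 6, and the proof is completed in \S 7. The
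counterexample is in \S 8, which is independent of \S\S 5--7.

\section{Notations and statements}

All manifolds are smooth, connected, complete and of dimension at least two. A
{\it segment} is a unit speed minimizing geodesic, and the sides of triangles
are segments. The function $f$ is positive on $(0,\ell)$, $\ell\le\infty$, with
$f(0)=0$ and $f'(0)=1$. If $\ell<\infty$, then $\Mt$ closes up smoothly at
$r=\ell$. For $p\ne o$ we write
\[
a=d(o,p),\qquad \rho=d(o,\cdot),\qquad u=d(p,\cdot),\qquad D=d(\tilde p,\cdot),
\]
and regard $D$ as a function of $(r,\theta)$. The letter $A$ denotes various
positive constants.

Among the segments $\tilde\sigma$ in $\Mt^+$ from $\tilde p$ to $\tilde q$
there are a lowest one $L=L(\tilde p,\tilde q)$ and a highest one
$U=U(\tilde p,\tilde q)$. This means that
$r\circ L\le r\circ\tilde\sigma\le r\circ U$ for all of them (see Lemma
\ref{model}). The precise form of Theorem \ref{main} is the following.

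\begin{thm}\label{precise}
Let $(M,o)$ be referred to $(\Mt,\tilde o)$ and let $p\ne o$. Let $C$ be the
set of points of $M$ which have a reference point in $\Cut(\tilde p)\cap\Int$,
and suppose that
\begin{equation}\label{hyp}
C\cap E^*(p)=\emptyset .
\end{equation}
Then every $q\ne o,p$ has a reference point $\tilde q$, and
\begin{equation}\label{convex}
\rho\circ\sigma\ge r\circ L(\tilde p,\tilde q)
\quad\text{for every segment $\sigma$ from $p$ to $q$.}
\end{equation}
Moreover, every $\triangle opq$ and its comparison triangle with base
$L(\tilde p,\tilde q)$ satisfy
\begin{equation}\label{angles}
\angle opq\ge\angle\tilde o\tilde p\tilde q,\qquad
\angle oqp\ge\angle\tilde o\tilde q\tilde p,\qquad
\angle poq\ge\angle\tilde p\tilde o\tilde q .
\end{equation}
\end{thm}

\begin{rem}
The inequality \eqref{convex} is the Alexandrov convexity. It also gives the
positional relations of \cite[(2.2)]{ISU}, which compare curves along meridians
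when $L$ is not meridional. Let $c(t)$ be the point corresponding to
$\sigma(t)$ on the reference curve or on the reference reverse curve. Thus
$r(c(t))=\rho(\sigma(t))$, and $c(t)$ is as far as $L(t)$ from $\tilde p$ or
from $\tilde q$, respectively. (The second point exists by the intermediate
value theorem on the parallel through the first.) Suppose that $L(t')$ lies on
the meridian of $c(t)$ at height $\delta>0$ above it. Then $|t-t'|\le\delta$,
and $|(r\circ L)'|<1$ gives $r(L(t))>\rho(\sigma(t))$, contrary to
\eqref{convex}.
\end{rem}

Rauch's theorem gives $\rho\le\ell$. If $\rho$ attains the value $\ell<\infty$,
then $(M,o)$ is isometric to the sphere with metric $dr^2+f(r)^2g_{S^{n-1}}$,
by \cite{IMS0}. In that case $o$ and $\sigma$ lie in an isometric copy of $\Mt$
and the theorem is evident. So we assume from now on that $\rho<\ell$ on $M$.

\section{Distance functions}

We use three standard tools (see \cite{CE,Ka}). The first is the first
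variation formula. The one-sided derivative of $\rho$ at $x\ne o$ in the
direction $v$ is $\min_\xi\langle\xi,v\rangle$, where $\xi$ runs over the final
velocities of the segments from $o$ to $x$. The same holds for $u$ and $D$.

The other two follow from an estimate of the index form. If $V$ is a parallel
normal field along a segment of length $y$ from $o$, then
\begin{equation}\label{index}
I(fV,fV)\le|V|^2\int_0^y(f'^2-Kf^2)\,dr=f(y)f'(y)|V|^2 .
\end{equation}
This gives Rauch's theorem: $|J|/f$ is nonincreasing for every normal Jacobi
field $J$ with $J(0)=0$ along such a segment. It also gives the Hessian
comparison. Put $h(r)=\int_0^rf$, so that ${\rm Hess}\,h=f'ds^2$ on $\Mt$. For
a unit speed geodesic $\sigma$ of $M$ put $y=\rho\circ\sigma$ and $Y=h(y)$.
Then
\begin{equation}\label{hess}
Y''\le f'(y)
\end{equation}
in the sense of upper barriers, and hence of distributions. In particular $Y$
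is semiconcave. Equality holds along the geodesics of $\Mt$.

\begin{lem}\label{model}
The surface $\Mt$ has the following properties.
\begin{enumerate}
\item For $0<r<\ell$, $D(r,\theta)$ is strictly increasing in
$\theta\in[0,\pi]$. Hence $(r,D)$ is injective on $\Mt^+$.
\item A segment from $\tilde p$ to a point of $\Int$ stays in $\Int$ after its
start, with $\theta'>0$ and $|r'|<1$. Hence on
$\Int\smallsetminus\Cut(\tilde p)$ we have $D_\theta>0$ and $|D_r|<1$, and
$(r,D)$ is a smooth chart.
\item No point $(r,0)$ with $0\le r<\ell$ lies in $\Cut(\tilde p)$.
\item If two segments from $\tilde p$ in $\Mt^+$ have the same value of $r$ at
a time interior to one of them, then they lie on the same geodesic. Hence $L$
and $U$ exist.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\le\theta_1<\theta_2\le\pi$. A segment from $\tilde p$ to $(r,\theta_2)$
crosses the mirror of the reflection $\theta\mapsto\theta_1+\theta_2-\theta$
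transversally. Reflecting its last part gives a path of the same length to
$(r,\theta_1)$ with a corner. This proves (1).

A non-meridional segment from $\tilde p$ cannot return to $\partial\Mt^+$
before its end, since it would meet its mirror image there. With Clairaut's
relation $f^2\theta'={\rm const}$ this gives (2). Meridians minimize on
$[0,\ell)$, so $\tilde p$ is not a cut point of $(r,0)$, which gives (3). In
(4) the segments meet, by (1), at a point outside $\Cut(\tilde p)$, so they
agree. The segments to $\tilde q$ therefore form a compact, totally ordered
set.
\end{proof}

For $x\ne o$ we have $u(x)\ge|\rho(x)-a|=D(\rho(x),0)$. So we can define a
continuous function on $M\smallsetminus\{o\}$ by
\[
\Theta(x)=\max\{\theta\in[0,\pi]\mid D(\rho(x),\theta)\le u(x)\}.
\]
If $x$ has a reference point, then $\tilde x=(\rho(x),\Theta(x))$. The open set
$W=\{0<\Theta<\pi\}$ consists of the points with a reference point in $\Int$,
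and $C$ is closed in $W$. We measure how early a point is by
\[
\Lambda=\frac{\rho+u}{\pi-\Theta}\ \text{ on }W,\qquad
\Lambda=\frac{r+D}{\pi-\theta}\ \text{ on }\Int .
\]
By the triangle inequality, the numerators are nondecreasing along segments
from $o$ or $p$, and from $\tilde o$ or $\tilde p$, respectively.

\section{The angle at the base point}

The hypothesis \eqref{hyp} is not used before \S 7.

\begin{lem}\label{monotone}
Let $\gamma$ be a segment from $o$. If a subarc of $\gamma$ lies in $W$ and
\eqref{convex} holds at each of its points, then $\Theta$ is nonincreasing on
that subarc.
\end{lem}

\begin{proof}
Let $q=\gamma(t)$ be on the subarc, let $L=L(\tilde p,\tilde q)$, and let $m$
be the final slope of $r\circ L$. Differentiating \eqref{convex} at the end
point gives $\langle\gamma'(t),\eta\rangle\le m$ for the final velocity $\eta$
of every segment from $p$ to $q$. Hence, for fixed $\kappa>0$ and
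$\tau\downarrow0$,
\begin{align*}
u(\gamma(t-\tau))&\ge u(q)-m\tau+o(\tau),\\
D(t-\tau,\Theta(q)-\kappa\tau)&\le u(q)-m\tau-\kappa\nu\tau+o(\tau),
\end{align*}
where $\nu=f^2\theta'>0$ is the Clairaut constant of $L$. So
$\Theta(\gamma(t-\tau))\ge\Theta(q)-\kappa\tau$ for small $\tau$. As $\kappa$
is arbitrary, the upper left Dini derivative of the continuous function
$\Theta\circ\gamma$ is nowhere positive on the subarc.
\end{proof}

\begin{prop}\label{reduction}
If \eqref{convex} holds at every $q\in W$, then all the conclusions of Theorem
\ref{precise} hold.
\end{prop}

\begin{proof}
Fix a segment from $o$ to $p$, and let $\gamma$ be a segment from $o$ to any
$q\ne o$. Any increase of $\Theta$ along $\gamma$ would occur on a subarc in
$W$. So $\Theta\circ\gamma$ is nonincreasing by Lemma \ref{monotone}, and as
$t\downarrow0$,
\[
a-t\cos\Theta(q)+o(t)=D(t,\Theta(q))\le u(\gamma(t))
\le a-t\cos\angle poq+o(t).
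\]
Thus $\Theta(q)\le\angle poq$. In particular $\{\Theta=\pi\}$ lies on a single
geodesic, so $\{\Theta<\pi\}$ is dense. By continuity $u\le D(\rho,\pi)$
everywhere, that is, every point has a reference point.

We extend \eqref{convex} to $q\notin W$. If $\Theta(q)=0$, then
$\rho(q)=a\pm u(q)$, and both sides of \eqref{convex} equal $a\pm t$. Let
$\Theta(q)=\pi$. The interior points of $\sigma$ are not cut points of $p$, and
$W$ is dense near $q$. So $\sigma$ is a limit of segments from $p$ to points
$q_j\in W$. A subsequence of $L(\tilde p,\tilde q_j)$ converges to a segment
$\tilde\sigma$ ending at $\tilde q$, and
$\rho\circ\sigma\ge r\circ\tilde\sigma\ge r\circ L(\tilde p,\tilde q)$.

Differentiating \eqref{convex} at its two end points gives the first two
inequalities of \eqref{angles}.
\end{proof}

\section{Reference curves away from the cut locus}

Let $\sigma$ be a segment from $p$, and put $y=\rho\circ\sigma$ and $Y=h(y)$.
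Where $\sigma(t)\in W$, let $c(t)$ be its reference point, so that $r(c(t))=y(t)$
and $D(c(t))=t$. The functions
\[
S=\langle\nabla h,\nabla D\rangle=fD_r,\qquad k=\Delta D
\]
are smooth on $\Mt\smallsetminus(\Cut(\tilde p)\cup\{\tilde p\})$. At interior
times with $\sigma(t)\in W\smallsetminus C$ we set
\[
\psi(t)=Y'_+(t)-S(c(t))=f(y)\bigl(y'_+(t)-D_r(c(t))\bigr).
\]
We call $\sigma(t)$ {\it steep} if $\psi(t)>0$. Let
$Z\subset W\smallsetminus(C\cup\Cut(p))$ be the set of all steep points, and
put
\[
\lambda_0=\inf_Z\Lambda\qquad(\lambda_0=\infty\text{ if }Z=\emptyset).
\]

\begin{lem}\label{early}
If $q\in W$ and $\Lambda(q)<\lambda_0$, then \eqref{convex} holds at $q$.
\end{lem}

\begin{proof}
Let $\sigma:[0,b]\to M$ be a segment from $p$ to $q$. For small
$\varepsilon>0$, let $\tilde\sigma$ be a segment from $\tilde p$ to the point
of $\Int$ with $(r,D)=(\rho(q)-\varepsilon,b)$. Since $\Lambda$ increases along
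$\tilde\sigma$, we have $\Lambda<\lambda_0$ on it. The function
$g=Y-h(r\circ\tilde\sigma)$ is positive at $b$.

Suppose that $g$ has a last zero $t_1\in(0,b)$. Then
$c(t_1)=\tilde\sigma(t_1)$ lies in $\Int\smallsetminus\Cut(\tilde p)$, where
$S$ is a smooth function of $(h,D)$. There are no steep points near
$\sigma(t_1)$. So for $t$ slightly greater than $t_1$,
\[
g'_+(t)\le S(c(t))-S(\tilde\sigma(t))\le Ag(t).
\]
Gronwall's inequality gives $g\le0$ there, a contradiction. Thus $g>0$ on
$(0,b]$. As $\varepsilon\to0$, a subsequence of the $\tilde\sigma$ converges to
a segment ending at $\tilde q$, and \eqref{convex} follows.
\end{proof}

\begin{lem}\label{backward}
For every $x\in Z$ there is a point
$x_1\in(\overline Z\cap C)\smallsetminus\Cut(p)$ with
$\Lambda(x_1)\le\Lambda(x)$.
\end{lem}

\begin{proof}
Write $x=\sigma(b)$, and let $(t_1,b]$ be the maximal interval of this form on
which $\sigma$ lies in $W\smallsetminus C$. On it $c$ is locally Lipschitz and
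$1=D_ry'+D_\theta(\theta\circ c)'$ almost everywhere. By Lemma \ref{model} (2),
$\theta\circ c$ is increasing, and hence so is $\Lambda\circ\sigma$.

From ${\rm Hess}\,h=f'ds^2$ and ${\rm Hess}\,D=k(ds^2-dD^2)$ we get
\[
dS=f'dD+k(dh-S\,dD).
\]
Thus $(S\circ c)'=f'(y)+k\psi$, and \eqref{hess} gives $\psi'\le-k\psi$ as
distributions. Since $\psi$ is right continuous,
\begin{equation}\label{gronwall}
\psi(t)\ge\psi(b)\exp\int_t^bk(c(\tau))\,d\tau>0,\qquad t_1<t\le b .
\end{equation}
So $x_1=\sigma(t_1)$ lies in $\overline Z\smallsetminus\Cut(p)$. It remains to
show that $x_1\in W$, for then $x_1\in C$ by maximality.

If $t_1=0$, then $k(c(t))=1/t+O(1)$, and \eqref{gronwall} contradicts
$|\psi|\le2f(y)$. Suppose that $t_1>0$ and $x_1\notin W$. Since $\theta\circ c$
is increasing, $c(t)$ tends to $(y(t_1),0)$ as $t\downarrow t_1$, and
$y(t_1)=a\pm t_1$. By Lemma \ref{model} (3), $k$ stays bounded, so $\psi$ has a
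positive lower bound. If $y(t_1)=a+t_1$, this is impossible because
$D_r(c(t))\to1$. If $y(t_1)=a-t_1$, then $\sigma$ follows a segment from $p$ to
$o$. Such a segment misses $W$, so $x_1=o$. Then $|\psi|\le2f(y)\to0$, again a
contradiction.
\end{proof}

\section{Reference curves at the cut locus}

Let $x_0\in\overline Z\cap W$, $b=u(x_0)$ and $U=U(\tilde p,\tilde x_0)$.
Choose steep points converging to $x_0$ so that the segments to them from $o$
and from $p$ converge, as do the segments from $\tilde p$ to their reference
points. Let $\xi$ and $\eta$ be the final velocities of the first two limits.
Among the segments to $\tilde x_0$, the highest has the least final slope.
Hence steepness gives in the limit
\begin{equation}\label{limit}
\langle\xi,\eta\rangle\ge(r\circ U)'(b)>-1 .
\end{equation}

\begin{lem}\label{twopoint}
If $x_0\in\overline Z\cap W$ and $\Lambda(x_0)=\lambda_0$, then
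$x_0\in\Cut(o)$.
\end{lem}

\begin{proof}
Suppose that $x_0\notin\Cut(o)$, and let $x$ run through the steep points just
chosen. Near $x$ the function $\Theta$ is smooth, with radial derivative
$(\langle\nabla\rho,\nabla u\rangle-D_r)/D_\theta>0$. So we can choose $q$
beyond $x$ on the segment from $o$ through $x$, such that $\Theta(q)>\Theta(x)$
and $q\to x_0$ as $x\to x_0$.

Let $x(\tau)$ run from $x$ toward $p$ along the segment joining them, and put
$y_1=\rho(x(\tau))$. We choose the parameter $\tau\ge0$ so that the component
of $x'(\tau)$ normal to $\nabla\rho$ has length $f(y_1)$. Let $\gamma_\tau$ be
the unit speed geodesic from $o$ which minimizes to $x(\tau)$. Write
$L(\tilde p,\tilde q)$, traced backward, as $(y_2(\tau),\Theta(q)-\tau)$, and
put $q(\tau)=\gamma_\tau(y_2(\tau))$.

These curves exist on a uniform interval. Indeed, $\xi\ne-\eta$ by
\eqref{limit}. Also $\xi\ne\eta$, since otherwise one limit segment would
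contain the other and $|u-\rho|=a$ at $x_0\in W$. The segments to $\tilde x_0$
are transversal to the meridian as well. So there is an
$\varepsilon\in(0,\Theta(x_0))$, the same for all late terms $x$, such that for
$0\le\tau\le\varepsilon$ both curves are defined and $\gamma_\tau$ is
minimizing beyond both $x(\tau)$ and $q(\tau)$.

The curve $x(\tau)$ has the same speed as the curve
$(y_1(\tau),\Theta(x)-\tau)$ in $\Mt$. Along the first, $u$ decreases at unit
rate with respect to arc length. Along the second, $D$ decreases at most at
unit rate. Hence $u(x(\tau))\le D(y_1(\tau),\Theta(x)-\tau)$.

The normal Jacobi field $\partial_\tau\gamma_\tau$ has length $f(y_1)$ at
$y_1$. By Rauch's theorem it has length at most $f(y_2)$ at $y_2$, as long as
$y_2\ge y_1$. Then $q(\tau)$ is no faster than the curve
$(y_2(\tau),\Theta(q)-\tau)$, along which $D$ decreases at unit rate. Hence
$u(q(\tau))\ge D(y_2(\tau),\Theta(q)-\tau)$. Together these give
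\begin{equation}\label{gap}
\Theta(x(\tau))\le\Theta(x)-\tau<\Theta(q)-\tau\le\Theta(q(\tau)).
\end{equation}
In particular the two points cannot meet. So $y_2>y_1$ and \eqref{gap} persist
up to $\tau=\varepsilon$.

Thus, between $x(\varepsilon)$ and $q(\varepsilon)$, the segment
$\gamma_\varepsilon$ has a subarc on which $\Theta$ goes from
$\Theta(x)-\varepsilon$ up to $\Theta(q)-\varepsilon$ and stays between these
values. On this subarc
\[
\rho+u\le y_2(\varepsilon)+D(y_2(\varepsilon),\Theta(q)-\varepsilon)
\le\rho(q)+u(q),
\]
so that $\Lambda\le(\rho(q)+u(q))/(\pi-\Theta(q)+\varepsilon)$. For $q$ near
$x_0$ this is less than $\lambda_0$, contradicting Lemmas \ref{early} and
\ref{monotone}.
\end{proof}

The next lemma is needed only when $C$ meets $\Cut(o)$.

\begin{lem}\label{rigid}
Let $x_0\in\overline Z\cap C$. If a segment $\sigma$ from $p$ to $x_0$
satisfies $\rho\circ\sigma\ge r\circ U$, then $x_0\in\Cut(p)$.
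\end{lem}

\begin{proof}
Suppose that $x_0\notin\Cut(p)$, so that $\eta=\sigma'(b)$. The function
$g=Y-h(r\circ U)\ge0$ has $g(b)=0$, and $g'_-(b)\ge0$ by \eqref{limit}. Since
$df'/dh=-K$, the inequality \eqref{hess} gives $g''\le Ag$. So
$g(t)\le A\int_t^b(\tau-t)g(\tau)\,d\tau$, and $g\equiv0$ by Gronwall's
inequality. Thus $y=r\circ U$ and $Y''=f'(y)$.

As $y$ is smooth, the final velocity $\zeta$ of any segment from $o$ to
$\sigma(t)$, $0<t<b$, has $\langle\zeta,\sigma'\rangle=y'$. Therefore
\begin{equation}\label{split}
f(y)\zeta=Y'\sigma'+\nu e ,
\end{equation}
where $e$ is a unit vector normal to $\sigma$ and $\nu=f(y)\sqrt{1-y'^2}>0$ is
the Clairaut constant of $U$. Take one such $e$ at one time, and extend it to a
parallel field $P$ along $\sigma$.

We claim that $e=P(t)$ occurs in \eqref{split} for every $t$. Let $m(t)$ be the
one-sided derivative of $h\circ\rho$ at $\sigma(t)$ in the direction $-P(t)$.
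Then $m(t)=-\nu$ exactly when $e=P(t)$ occurs, so it suffices to show that $m$
is constant. For small $\tau$ of either sign, let $\sigma_\varepsilon$ be a
variation of $\sigma$ by unit speed geodesics which fixes $\sigma(t-\tau)$ and
has variation field $-P$ at $t$. Its variation field at $t+\tau$ is
$-2P+O(\tau^2)$. The function
$g_\varepsilon=h(\rho\circ\sigma_\varepsilon)-Y$ vanishes at $t-\tau$. By
\eqref{hess}, $g_\varepsilon''\le A\varepsilon$ between $t-\tau$ and $t+\tau$
for small $\varepsilon>0$, with $A$ independent of $\tau$. So
\[
g_\varepsilon(t+\tau)\le2g_\varepsilon(t)+A\varepsilon\tau^2 .
\]
Dividing by $\varepsilon\downarrow0$ gives $m(t+\tau)\le m(t)+O(\tau^2)$,
locally uniformly in $t$. Since $\tau$ has either sign, $m$ is constant.

Suppose first that $L(\tilde p,\tilde x_0)=U$. Then the cut point $\tilde x_0$
is conjugate to $\tilde p$, so $j''+K(y)j=0$ has a nonzero solution with
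$j(0)=j(b)=0$. By the claim, $\sigma'$ and $P$ span a radial plane. Hence
$I(jP,jP)\le0$ along $\sigma$, contrary to $x_0\notin\Cut(p)$.

Suppose next that $L=L(\tilde p,\tilde x_0)\ne U$. The claim gives a smooth
family of segments $\gamma_t$ from $o$ to $\sigma(t)$, $0\le t\le b$, whose
final velocities satisfy \eqref{split} with $e=P$. Let $J=\partial_t\gamma_t$.
Then $\sigma'=y'\zeta+J(y)$, and differentiating \eqref{split} along $\sigma$
yields $f(y)J'(y)=f'(y)J(y)$. Let $V$ be parallel along $\gamma_t$ with
$f(y)V(y)=J(y)$. By \eqref{index},
\[
I(fV-J,fV-J)=I(fV,fV)-\langle J'(y),J(y)\rangle\le0 .
\]
As $\gamma_t$ is minimizing, $fV-J$ is a Jacobi field. It vanishes at $y$
together with its derivative, so $J=fV$. Moreover
$|V|=\sqrt{1-y'^2}/f(y)=(\theta\circ U)'(t)$. Hence the map
\[
(r,\theta(U(t)))\longmapsto\gamma_t(r),\qquad 0\le r\le y(t),
\]
preserves the lengths of curves in the triangle below $U$. It takes $L$ to a
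segment from $p$ to $x_0$ along which $\rho=r\circ L\ne y$. This second segment
contradicts $x_0\notin\Cut(p)$.
\end{proof}

\section{Proof of the comparison theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{precise}]
By Lemma \ref{early} and Proposition \ref{reduction}, it suffices to show that
$Z=\emptyset$. Suppose not. Lemma \ref{backward} gives a sequence in
$\overline Z\cap C$ along which $\Lambda\to\lambda_0$. It is bounded, and
$\pi-\Theta\ge a/\Lambda$ on it. Since $\Cut(\tilde p)$ is closed, Lemma
\ref{model} (3) shows that a subsequence converges to a point
\[
x_0\in\overline Z\cap C,\qquad\Lambda(x_0)=\lambda_0 .
\]
By Lemma \ref{twopoint}, $x_0\in\Cut(o)$. So $x_0\notin E(p)\cup\Cut(p)$ by
\eqref{hyp}.

Let $\sigma:[0,b]\to M$ be the unique segment from $p$ to $x_0$, and let
$U=U(\tilde p,\tilde x_0)$. As $x_0\notin E(p)$, there are points $q_j\to x_0$
with
\[
\rho(q_j)=\rho(x_0)+\delta_j,\qquad u(q_j)=b-\delta_j,\qquad\delta_j>0 .
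\]
The right derivative of $D$ in $r$ at $\tilde x_0$ exceeds $-1$. So for large
$j$ we have $\Theta(q_j)<\Theta(x_0)$, and hence $\Lambda(q_j)<\lambda_0$. Also
$\rho(q_j)>r(U(b-\delta_j))$, because $|(r\circ U)'|<1$. By Lemmas \ref{early}
and \ref{model} (4), segments $\sigma_j$ from $p$ to $q_j$ satisfy
\[
\rho\circ\sigma_j\ge r\circ L(\tilde p,\tilde q_j)\ge r\circ U
\quad\text{on }[0,b-\delta_j].
\]
In the limit $\rho\circ\sigma\ge r\circ U$. Now Lemma \ref{rigid} gives
$x_0\in\Cut(p)$, a contradiction.
\end{proof}

\begin{rem}
An alternative hypothesis is proposed in \cite[Remark 31]{ISU}: every $x\in C$
is joined to $p$ by a segment $\sigma$ with
$\rho\circ\sigma\ge r\circ U(\tilde p,\tilde x)$. That form of the theorem is
correct, since Lemmas \ref{backward} and \ref{rigid} then give $Z=\emptyset$ at
once.
\end{rem}

\section{A counterexample}

The manifold will be a warped product of a surface $N$ with a circle of length
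$2\varepsilon$. Going halfway around the circle changes an angle at $o$ to
first order in $\varepsilon$, while the reference surface differs from $N$ only
to second order.

\begin{proof}[Proof of Theorem \ref{counter}]
Fix a smooth nonconstant function $w:[0,\infty)\to[1,2]$ which equals $1$
outside $[1,2]$, and put
\[
K_0=-\frac{w''}{w},\qquad f_0(r)=w(r)\int_0^r\frac{dt}{w(t)^2}.
\]
Then $f_0''+K_0f_0=0$. We have $f_0=r$ on $[0,1]$, and $f_0=r-m$ on
$[2,\infty)$ with $0<m<1$. Let $N$ be the plane with metric
$dr^2+f_0^2d\theta^2$ and vertex $\bar o$.

The part $[r\ge2]$ of $N$ is the exterior of a Euclidean disk of radius $2-m$.
For $a\ge6$, a broken line around this disk joins $(a,0)$ to $(a,\pi)$ with
length $2\sqrt{(a-m)^2+9}$. Fix $a\ge6$ so large that this is less than $2a$.
Put $\bar p=(a,0)$ and $D_0=d_N(\bar p,\cdot)$. The geodesic from $\bar p$
through $\bar o$ then has a cut point $(b,\pi)$ with $0<b<a$. It has no
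conjugate points, because $w$ is a positive solution of its Jacobi equation. So
a second segment joins $\bar p$ to $(b,\pi)$, and it is transversal to the
meridian. By symmetry and the first variation formula, there is a $\kappa>0$
such that
\begin{equation}\label{corner}
D_0(b,\pi)=a+b,\qquad D_0(b,\pi-\beta)\le a+b-\kappa\beta
\quad\text{for small }\beta>0 .
\end{equation}

For small $\varepsilon>0$ let $M=N\times(\mathbb R/2\varepsilon\mathbb Z)$,
with the complete metric
\[
dr^2+f_0(r)^2d\theta^2+w(r)^2dz^2 .
\]
Let $o=(\bar o,0)$ and $p=(\bar p,0)$. The projection to $N$ does not increase
lengths, and $w=1$ at $o$ and $p$. So $d(o,p)=a$ and
\begin{equation}\label{rough}
r\le\rho\le r+\varepsilon,\qquad D_0\le u\le D_0+\varepsilon .
\end{equation}
Consider a segment leaving $o$ at an angle $\beta\in[0,\pi/2]$ with the surface
$[z=0]$. The Killing fields $\partial_\theta$ and $\partial_z$ show that along
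it
\begin{equation}\label{radial}
\theta={\rm const},\qquad w^2|z'|=\sin\beta,\qquad
r'=\sqrt{1-w^{-2}\sin^2\beta}\ge\cos\beta .
\end{equation}
The coordinate $z$ changes by at most $\varepsilon$ along it, since at
$|z|=\varepsilon$ the segment meets its image under $z\mapsto-z$.

Fix a smooth function $\chi\ge0$ with support in $[1/2,4]$ and equal to $1$ on
$[1,3]$.

\begin{ass}\label{referred}
There is a constant $A$, independent of $\varepsilon$, such that the radial
curvatures of $(M,o)$ are at least $K(\rho)$, where
$K=K_0-A\varepsilon^2\chi$.
\end{ass}

\begin{proof}
The curvature operator is diagonal with respect to the coordinate planes. The
$(r,\theta)$- and $(r,z)$-planes have curvature $K_0(r)$, and the
$(\theta,z)$-plane has curvature $K_1(r)=-f_0'w'/(f_0w)$. Both functions vanish
outside $[1,2]$. A plane whose unit normal has $r$-component $n$ has curvature
$(1-n^2)K_0(r)+n^2K_1(r)$.

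Where $\rho\le1$, this curvature and $K_0(\rho)$ both vanish. A segment from
$o$ of length $\rho\ge1$ changes $z$ by $\sin\beta$ in its first unit of
length, so $\sin\beta\le\varepsilon$. By \eqref{radial}, at its end point we
have $(1-\varepsilon^2)\rho\le r\le\rho$, and $n^2\le1-r'^2\le\varepsilon^2$
for every plane tangent to it. Hence the curvature of such a plane is
$K_0(\rho)+O(\varepsilon^2)$ if $\rho\le3$, and is $0=K_0(\rho)$ if
$\rho\ge3$.
\end{proof}

Let $\Mt$ be the surface of revolution with radial curvature function $K$, so
that $(M,o)$ is referred to it. As $\varepsilon\to0$ it converges to $N$
smoothly on compact sets. We have $f\ge f_0$ by Sturm's theorem, and both
functions are affine on $[4,\infty)$. So $f'\ge1$ there, and
$f/f_0=1+O(\varepsilon^2)$ uniformly. Consequently
\begin{equation}\label{close}
D\le(1+O(\varepsilon^2))D_0 .
\end{equation}

\begin{ass}\label{nocut}
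There is a $\delta>0$ such that, for all small $\varepsilon$, no point of $\Mt$
with $D\le|r-a|+3\delta$ lies in $\Cut(\tilde p)$.
\end{ass}

\begin{proof}
Suppose that this fails among the points with $r\le a$. Letting
$\delta,\varepsilon\to0$, we obtain cut points converging to a point of the
segment from $\bar p$ to $\bar o$. Under smooth convergence of metrics a limit
of cut points is a cut point. But this segment remains minimizing up to
$(b,\pi)$, a contradiction.

Now let $r\ge a$ and $\delta\le1/2$. Every segment from $\tilde p$ to such a
point has length at most $r-a+3/2$, so it stays in $[r>a-1]$. This region is
part of a flat cone of total angle at least $2\pi$. There two points are joined
by at most one geodesic, and there are no conjugate points.
\end{proof}

\begin{ass}\label{nomax}
For small $\varepsilon$, no point $x=(r,\theta,z)$ with $r\ge\delta$ and
$\theta\ne0$ lies in $E(p)$.
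\end{ass}

\begin{proof}
By symmetry let $0<\theta\le\pi$. The function $\rho$ does not depend on
$\theta$. By \eqref{radial} and the first variation formula, its right
derivative in $r$ is positive. The reflection argument of Lemma \ref{model} (1)
applies verbatim in $M$, so $s=\rho+u$ is strictly increasing in
$\theta\in[0,\pi]$.

It suffices to find $\theta_-<\theta\le\theta_+$, arbitrarily near $\theta$,
such that
\[
s(r_1,\theta_-,z)<s(x)<s(r_1,\theta_+,z)
\]
for all $r_1>r$ near $r$. For then the intermediate value theorem gives points
of the ellipsoid through $x$, arbitrarily near $x$, at which $\rho>\rho(x)$. By
continuity any $\theta_-\in(0,\theta)$ will do, and so will any
$\theta_+\in(\theta,\pi)$ if $\theta<\pi$.

If $\theta=\pi$, we take $\theta_+=\pi$ and show that the right derivative of
$s$ in $r$ is positive at $x$. If $r\ge a$, every segment from $p$ arrives at
$x$ with $r'\ge0$. Indeed, $r$ is convex along geodesics in the flat region
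$[r\ge2]$, so otherwise it would increase forever along the reversed geodesic.

Suppose that the derivative is nonpositive at points with $\theta=\pi$ and
$\delta\le r\le a$, for a sequence $\varepsilon\to0$. Lift the segments from
$o$ and $p$ which realize it to the fixed covering space $N\times\mathbb R$. By
\eqref{rough} they subconverge to segments of $N$, from $\bar o$ and from
$\bar p$ to a point $(r,\pi)$, whose final values of $r'$ have sum at most $0$.
The first value is $1$, so the second is $-1$. Then the second segment, traced
backward, runs out along the meridian $[\theta=\pi]$ and never reaches
$\bar p$. This is a contradiction.
\end{proof}

We can now verify (1). Let $2\varepsilon\le\delta$. By Assertion \ref{nomax}, a
point of $E(p)$ has $\theta=0$ or $r<\delta$. By \eqref{rough}, in the first
case $u\le|\rho-a|+2\varepsilon$, and in the second
$u\le a+\rho\le|\rho-a|+2\delta+2\varepsilon$. So by Assertion \ref{nocut} it
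has no reference point in $\Cut(\tilde p)$.

For (2), take $q=(b,\pi,\varepsilon)$. Then $u(q)\ge a+b$ by \eqref{corner} and
\eqref{rough}. The path from $o$ on which $z$ is proportional to $r$ shows that
\[
b\le\rho(q)\le\sqrt{b^2+4\varepsilon^2}=b+O(\varepsilon^2).
\]
By \eqref{radial}, a segment from $o$ to $q$ lies in $[\theta=\pi]$ and
satisfies $\varepsilon\le\rho(q)\sin\beta$. Hence
$\angle poq=\pi-\beta\le\pi-\varepsilon/(2b)$. If a comparison triangle had
$\angle\tilde p\tilde o\tilde q\le\angle poq$, then Lemma \ref{model} (1),
\eqref{close} and \eqref{corner} would give
\[
a+b\le u(q)\le D\Bigl(\rho(q),\pi-\frac{\varepsilon}{2b}\Bigr)
\le a+b-\frac{\kappa\varepsilon}{2b}+O(\varepsilon^2).
\]
This is false for small $\varepsilon$.

Finally, by (2) and Proposition \ref{reduction}, the inequality \eqref{convex}
fails for a segment from $p$ to some $q'\in W$. Since $L(\tilde p,\tilde q')$
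is the lowest possible base, the convexity fails for every comparison triangle.
This proves (3).
\end{proof}

\begin{rem}
In this example every point of $[z=\varepsilon]$ is a common cut point of $o$
and $p$, which is how it escapes Theorem \ref{main}. One step of \cite{ISU}
that appears unjustified is the passage to the limit in the proof of Assertion
28. It treats $U(\tilde p,\tilde q)$ as continuous in $\tilde q$, whereas the
highest segments to nearby points may converge to $L(\tilde p,\tilde q)$.
\end{rem}

\end{document}
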